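# Upper bounds for $|L(1,\chi)|$ and for logarithmic means: the role of the order

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The classical way to bound $L(1,\chi)$, for a non-principal character $\chi \pmod q$, is to cut off its series where the character sums begin to cancel. For an arithmetic function $f$ write
$$
M_f(x)=\frac1x\sum_{n\le x}f(n),\qquad L_f(x)=\frac1{\log x}\sum_{n\le x}\frac{f(n)}n .
$$
Burgess' estimates give $M_\chi(x)=o(1)$ for $x\ge X$, with $X=q^{1/4+o(1)}$ for cube-free $q$ and $X=q^{1/3+o(1)}$ in general. Therefore
$$
L(1,\chi)=L_\chi(X)\log X+o(\log q).\tag{1.1}
$$
Cancellation at $X$ also keeps $|L_\chi(X)|$ away from $1$. For quadratic characters, Stephens [8] and Pintz [7] showed that it is at most $c_2+o(1)$, where $c_2=2-2/\sqrt e=0.7869\ldots$. For characters of order $k$, Granville and Soundararajan [3] obtained the constants $0.8199\ldots$ for $k=3$, $0.8296\ldots$ for $k=4$, and $34/35$ for $k\ge5$. They suggested that $c_2$ should serve for every order.

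Our subject is how far *below* $c_2$ one can go. Put
$$
\kappa_1=1-\frac{3}{2\sqrt e}=0.09020\ldots,\qquad \kappa_2=\frac{(2-\sqrt e)^2}{4\sqrt e}=0.01871\ldots .
$$
Let $c_k=c_2$ for even $k$, and let
$$
c_3=\sqrt{3(1-e^{-1/3})(1-e^{-1})}=0.73318\ldots,
$$
$$
c_k=c_2-\kappa_1\Big(1-\cos\frac\pi k\Big)+\kappa_2\sin^2\frac\pi k\qquad(k\ge5\text{ odd}).
$$

**Corollary.** *There is an absolute constant $\eta>0$ such that every primitive character $\chi\pmod q$ of order $k\ge3$ satisfies*
$$
|L(1,\chi)|\le\big(\min(c_k,\,c_2-\eta)+o(1)\big)\cdot\begin{cases}\frac14\log q&\text{if $q$ is cube-free,}\\ \frac13\log q&\text{otherwise.}\end{cases}
$$

A recent preprint [6] announces a zero-free half-plane for all Dirichlet $L$-functions. That would give $L(1,\chi)\ll\log\log q$ and supersede the Corollary. It has no bearing on the theorems below, which concern the extremal problems of [3] for general multiplicative functions.

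Let $\mathbb U$ be the closed unit disc, and let $S_k$ consist of $0$ and the $k$-th roots of unity. For $S\subset\mathbb U$, let $\mathcal F(S)$ be the set of completely multiplicative $f$ with all $f(p)\in S$. Following [3], for $A\ge1$ we define
$$
\gamma(S;A)=\lim_{\epsilon\to0}\ \limsup_{X\to\infty}\ \sup\big\{|L_f(X)|:\ f\in\mathcal F(S),\ |M_f(x)|\le\epsilon\text{ for }X\le x\le X^A\big\},
$$
and $\gamma(S)=\lim_{A\to\infty}\gamma(S;A)$. The main theorem of [3] bounds $\gamma(S_k;A)$ by the constants quoted above, with $A=1$ for $k\le4$ and $A=\sqrt e$ for $k\ge5$.

**Theorem 1.** *We have $\gamma(S_3;1)=c_3$. Moreover $\gamma(S_k;1)\le c_k$ for every $k\ge2$, and $\gamma(\mathbb U;1)\le c_2$.*

Thus the cubic case is solved exactly. The bound for even $k$ and for $\mathbb U$ is the endpoint of the inequality that we need for odd $k$, and it matches the lower bound in [3, Theorem 2a]. For odd $k$ the lower bound of [3] comes from an example with real mean values, which one might expect to be extremal. It never is.

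**Theorem 2a.** *Let $k\ge3$ be odd and $\delta_k=\cos(\pi/k)$. Then*
$$
\gamma(S_k)>(1+\delta_k)\big(1-e^{-1/(1+\delta_k)}\big).
$$

Since $\kappa_1-2\kappa_2>1/19$ and $x(1-e^{-1/x})$ is concave, we get for all odd $k\ge5$ and all $A\ge1$ that
$$
\frac{1-\cos(\pi/k)}{19}\le c_2-\gamma(S_k;A)\le\frac{1-\cos(\pi/k)}{10}.
$$
So odd order saves an amount of exact order $1/k^2$, and every $\gamma(S_k;A)$ is known to within $0.008$. We have not found the exact value for odd $k\ge5$, nor for $k=3$ when $A$ is large.

Burgess' estimates apply to all the non-principal powers of $\chi$. Accordingly, define $\gamma_k(A)$ like $\gamma(S_k;A)$, but with the hypothesis imposed on each of $f,f^2,\dots,f^{k-1}$, and let $\gamma_k=\lim_{A\to\infty}\gamma_k(A)$. Granville and Soundararajan proved that $\gamma_k\ge(e^\gamma+o(1))\log\log k/\log k$. They expected this to be the true size, and they conjectured that at least $\gamma_k\to0$. This conjecture is false.

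**Theorem 2b.** *We have $\gamma_k>1/2$ for every $k\ge2$.*

This does not conflict with the known savings on average over the powers of $f$, for which see [3, Theorem 3] and Mangerel [5]. Our last result shows that the extra hypotheses do give a gain, uniformly in $k$, and that the square alone is enough.

**Theorem 3.** *There is an absolute constant $\eta>0$ with the following property. If $f$ is multiplicative, $|f|\le1$, and both $M_f(X)$ and $M_{f^2}(X)$ are $o(1)$, then $|L_f(X)|\le c_2-\eta$ for large $X$. In particular $\gamma_k\le\gamma_k(1)\le c_2-\eta$ for all $k\ge3$.*

The Corollary follows from (1.1) and Theorems 1 and 3.

Several ideas here are borrowed. Lemma 3 and the use of inclusion–exclusion are from [3], as is the framework of Section 6, which rests on [2]. In Section 4 we correlate $f$ with an additive function and estimate a variance. This is the principle of the dual Turán–Kubilius inequality, which Hildebrand [4] and Elliott [1] used to compare mean values at different points.

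## 2. Preliminaries

We may take $X$ to be a large integer. Write $t_n=\log n/\log X$ and $x_+=\max(x,0)$. The letter $\ell$ denotes a prime power $p^j\le X$, and $\nu_\ell=(1-1/p)/\ell$.

**Lemma 1.** *Let $u_\ell\ge0$ be bounded. Put $A_1(n)=\sum_{\ell\|n}u_\ell$, and let $A_2(n)$ be the sum of $u_\ell u_{\ell'}$ over the ordered pairs $\ell\ne\ell'$ with $\ell\|n$ and $\ell'\|n$. Then*
$$
M_{A_1}(X)=\sum_\ell\nu_\ell u_\ell+o(1),\qquad L_{A_1}(X)=\sum_\ell\nu_\ell u_\ell(1-t_\ell)+o(1),
$$
$$
L_{A_2}(X)\le\sum_{\ell,\ell'}\nu_\ell\nu_{\ell'}u_\ell u_{\ell'}(1-t_\ell-t_{\ell'})_++o(1).
$$

*Proof.* There are $\nu_\ell X+O(1)$ integers $n\le X$ with $\ell\|n$, and their reciprocals sum to $\nu_\ell\log(X/\ell)+O(1/\ell)$. For coprime $\ell,\ell'$ the corresponding sum is $\nu_\ell\nu_{\ell'}(\log(X/\ell\ell'))_++O(1/\ell\ell')$. The total error is $O((\log\log X)^2/\log X)$. ∎

Let $\omega=e^{2\pi i/3}$, and let $T$ be the closed triangle with vertices $1,\omega,\bar\omega$. Write $z\in T$ in barycentric coordinates as $z=\pi_0(z)+\pi_1(z)\omega+\pi_2(z)\bar\omega$.

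**Lemma 2.** *Let $\phi=b_1\pi_1+b_2\pi_2$ with $b_1,b_2>0$, and let $z_1,\dots,z_n\in T$.*

*(i) If $1/2\le b_1/b_2\le2$, then $\phi(\prod z_i)\le\sum\phi(z_i)$.*

*(ii) If $b_1,b_2\ge1$, then $\phi(\prod z_i)\ge\sum\phi(z_i)-\sum_{i\ne j}\phi(z_i)\phi(z_j)$, the last sum being over ordered pairs.*

*Proof.* All the expressions are real-affine in each $z_i$, so we may suppose that each $z_i$ is a vertex. Then (i) reduces to $b_2\le2b_1$ and $b_1\le2b_2$. In (ii) there is equality if at most one $z_i$ differs from $1$. Otherwise the right side is $\sum_i\phi(z_i)(1-\sum_{j\ne i}\phi(z_j))\le0$. ∎

**Lemma 3.** *Let $f\in\mathcal F(S_3)$. Let $g$ be completely multiplicative, with $g(p)=1$ if $f(p)=1$ and $g(p)=0$ otherwise. Then $|L_f(X)|\le L_g(X)+o(1)$.*

*Proof.* We have $\sum_{n\le X}f(n)/n=X^{-1}\sum_{n\le X}\sum_{d|n}f(d)+O(1)$, and likewise for $g$. Checking prime powers shows that $|\sum_{d|n}f(d)|\le\sum_{d|n}g(d)$. ∎

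To any multiplicative $f$ with $|f|\le1$ we attach a random multiplicative function $F$ with $|F|=1$. If $|f(\ell)|=1$, put $F(\ell)=f(\ell)$. Otherwise put
$$
F(\ell)=\frac{\xi_\ell+f(\ell)}{1+\overline{f(\ell)}\xi_\ell},
$$
with the $\xi_\ell$ independent and uniform on the unit circle. By the mean value property, $F(n)$ and $F(n)^2$ have expectations $f(n)$ and $f(n)^2$ for each $n\le X$. We write $\mathbb E$ for the expectation over $F$ and over an independent integer $n$, uniform in $[1,X]$.

**Lemma 4.** *We have $\mathbb E\big[F(n)\sum_{p|n}t_p\overline{F(p)}\big]=L_f(X)+O(1/\log X)$.*

*Proof.* Write $n=pm$. Then $F(n)\overline{F(p)}=F(m)$ unless $p|m$, and those terms contribute $O(\sum t_p/p^2)=O(1/\log X)$. Up to this error the expectation is
$$
\frac1{X\log X}\sum_{m\le X}f(m)\vartheta(X/m),\qquad\text{where }\vartheta(x)=\sum_{p\le x}\log p .
$$
Now use $\vartheta(x)=x+O(x/\log^22x)$. ∎

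Since $\sum_{p|n}t_p\le1$, the case $f=1$ gives
$$
\mathbb E\,\Big|1-\sum_{p|n}t_p\Big|\ll\frac1{\log X}.\tag{2.1}
$$

## 3. Proof of Theorem 1 for $k=3$

Put $r=e^{-1/3}$, and note that $r^2>1/2$. Let $f\in\mathcal F(S_3)$ satisfy $M_f(X)=o(1)$. Passing to a subsequence, we may assume that $L_f(X)$ tends to a point $z\in T$. Write $p_i=\pi_i(z)$. We shall confine $(p_1,p_2)$ to a polygon on which $|z|\le c_3$.

### 3a. An initial bound

Let $u_\ell=(\pi_1+\pi_2)(f(\ell))\in[0,1]$ and $J=\sum\nu_\ell u_\ell(1-t_\ell)$. For $0\le\theta\le1$, the function $g$ of Lemma 3 satisfies
$$
g(n)\le\prod_{\ell\|n}(1-\theta u_\ell)\le1-\theta A_1(n)+\tfrac12\theta^2A_2(n).
$$
Since $(1-s-t)_+\le(1-s)(1-t)$ on $[0,1]^2$, Lemmas 1 and 3 give
$$
|L_f(X)|\le1-\theta J+\tfrac12\theta^2J^2+o(1).
$$
If $J\ge2/5$, we take $\theta J=2/5$ and obtain the bound $0.68<c_3$. So assume $J\le2/5$. Lemmas 1 and 2(i) then give
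$$
p_1+p_2\le2/5.\tag{3.1}
$$

### 3b. A family of linear inequalities

We claim that for $1\le\beta\le5/4$,
$$
\beta p_1+p_2\ge\Big(r^2-\frac13\Big)+(\beta-1)\Big(r-\frac23\Big).\tag{3.2}
$$
The right side is less than $1/4$. Let $d=\beta\pi_1+\pi_2$. Split $1-t$ as $u(t)+v(t)$, where $u(t)=\min(1-t,\frac12)$ and $v(t)=(\frac12-t)_+$, and set
$$
U=\sum\nu_\ell\, d(f(\ell))\,u(t_\ell),\qquad V=\sum\nu_\ell\, d(f(\ell))\,v(t_\ell).
$$
Then $U+V\le\beta J\le1/2$. For $s,t\in[0,1]$ we have
$$
(1-s-t)_+\le2u(s)v(t)+2u(t)v(s).
$$
This is an equality when $s$ and $t$ lie on the same side of $1/2$. When $s\le1/2<t$ it follows from $(1-t)(1-2s)\ge1-t-s$. Hence Lemmas 1 and 2(ii) give
$$
d(z)\ge U+V-4UV+o(1).
$$
If $U>1/4$ then $V<1/4$, so $U+V-4UV=\frac14+(U-\frac14)(1-4V)\ge\frac14$, which suffices. If $U\le1/4$ then $U+V-4UV\ge U$. It remains to bound $U$ from below.

Let $\phi=(1-r^2)(\pi_1+\pi_2)+(\beta-1)(1-r)\pi_1$. Lemma 2(i) applies to $\phi$, and $M_f(X)=o(1)$, so
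$$
\sum\nu_\ell\,\phi(f(\ell))\ge\phi(0)+o(1)=\tfrac23(1-r^2)+\tfrac13(\beta-1)(1-r)+o(1).
$$
For $w\in T$ and $0\le t\le1$ we have
$$
\phi(w)-u(t)d(w)\le(t-r^2)_++(\beta-1)(t-r)_+ .
$$
To see this, check the three vertices, using $1-c-u(t)\le(t-c)_+$ for $c\ge1/2$. By Mertens' theorem, $\sum\nu_\ell(t_\ell-c)_+=1-c+c\log c+o(1)$. Therefore
$$
U\ge\tfrac23(1-r^2)-\big(1-\tfrac53r^2\big)+(\beta-1)\Big(\tfrac13(1-r)-\big(1-\tfrac43r\big)\Big)+o(1),
$$
and (3.2) follows.

### 3c. Conclusion

Replacing $f$ by $\bar f$ if necessary, assume $0\le p_1\le p_2$. Use (3.1), and (3.2) with $\beta=1$ and $\beta=5/4$. These place $(p_1,p_2)$ in the convex hull of the points
$$
\Big(r-\frac23,\ r^2-r+\frac13\Big),\qquad\Big(0,\ r^2+\frac r4-\frac12\Big),\qquad\Big(0,\ \frac25\Big)
$$
and their reflections in the diagonal. The function
$$
|z|^2=\big(1-\tfrac32(p_1+p_2)\big)^2+\tfrac34(p_1-p_2)^2
$$
is convex and symmetric. At the first point it equals
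$$
\tfrac94(1-r^2)^2+\tfrac34(1-r)^4=3(1-r)(1-r^3)=c_3^2=0.5375\ldots.
$$
At the other two it equals $0.5335\ldots$ and $0.28$. Thus $\gamma(S_3;1)\le c_3$.

For the reverse inequality, take $f(p)=\bar\omega$ for $X^{r^2}<p\le X^r$, $f(p)=\omega$ for $X^r<p\le X$, and $f(p)=1$ otherwise. No $n\le X$ has two prime factors above $X^{r^2}$. Hence
$$
M_f(X)\to1-\tfrac13(1-\omega)-\tfrac13(1-\bar\omega)=0,
$$
while $L_f(X)\to(1-\omega)(1-r)+(1-\bar\omega)(r-r^2)$, which has modulus $c_3$. ∎

## 4. Proof of Theorem 1 for the other orders

If $k$ is odd, every element of $S_k$ has real part at least $-\cos(\pi/k)$. So the rest of Theorem 1 follows from the next result, with $\delta=\cos(\pi/k)$ or $\delta=1$.

**Proposition 1.** *Let $0\le\delta\le1$. Let $f$ be multiplicative with $|f|\le1$, and suppose that $c(p,p'):=\operatorname{Re}f(p)\overline{f(p')}\ge-\delta$ for all primes $p,p'$. Then, with an absolute implied constant,*
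$$
|L_f(X)|\le c_2-\kappa_1(1-\delta)+\kappa_2(1-\delta^2)+\Big(1-\frac1{\sqrt e}\Big)|M_f(X)|+O\Big(\frac1{\log X}\Big).
$$

*Proof.* We write $\approx$ and $\lesssim$ for relations that hold up to $O(1/\log X)$. Let $a=e^{-1/2}$ and $b=1-a$. Call a prime $p\le X$ *small* if $t_p\le b$, *medium* if $b<t_p\le a$, and *large* if $t_p>a$. The letter $P$ is reserved for large primes. Each $n\le X$ has at most one large prime factor. Put $\rho_p=t_p/p$ and $h_P=t_P-a$. Mertens' estimates give
$$
\sum_{p\le X^t}\rho_p\approx t,\qquad\sum_P\frac{h_P}P\approx\kappa_1,\qquad\sum_P\frac{h_P^2}{2aP}\approx\kappa_2.\tag{4.1}
$$

*A weighted variance.* Let $W_P=t_P+\delta h_P=a+(1+\delta)h_P$. Define $W=W_P$ if $n$ has a large prime factor $P$, and $W=a$ otherwise. Then $\mathbb EW\approx a+(1+\delta)\kappa_1$. Set
$$
Y=\sum_{p|n}t_p\overline{F(p)}-\lambda,\qquad\lambda=\sum_{p\text{ small}}\rho_p\overline{f(p)}.
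$$
By Lemma 4, $\mathbb E[F(n)Y]\approx L_f(X)-\lambda M_f(X)$, and $|\lambda|\lesssim b$. Write $L_f(X)=\zeta|L_f(X)|$ with $|\zeta|=1$, and put
$$
Q=\mathbb E\,\frac{|Y|^2}W,\qquad R=\mathbb E\,\frac{|F(n)Y-\zeta W|^2}W .
$$
Expanding the square in $R$ gives
$$
|L_f(X)|\lesssim b|M_f(X)|+\tfrac12(\mathbb EW+Q-R).\tag{4.2}
$$

*The quadratic form.* Let $d_P=1/a-1/W_P\ge0$, so that $1/W=1/a-\sum_{P|n}d_P$. The function $D(s)=\sum_{P\le X^{1-s}}d_P/P$ is non-increasing, and it vanishes for $s\ge b$. For an integer $m$ with at most two prime factors, define
$$
K(m)=\begin{cases}0&\text{if }m>X,\\ 1/W_P&\text{if $m\le X$ has a large prime factor $P$,}\\ 1/a-D(t_m)&\text{otherwise.}\end{cases}
$$
Then $\mathbb E[1_{m|n}/W]=K(m)/m$, up to an error $O((1+\#\{P\le X/m\})/X)$ when $m\le X$. When we expand $|Y|^2$, these errors total
$$
\ll\frac1X\Big(1+\sum_{j=1}^3\ \sum_{p_1\cdots p_j\le X}t_{p_1}\cdots t_{p_j}\Big)\ll\frac1{\log X},
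$$
by Chebyshev's bound. Also $\sum\rho_p^2\approx0$. Hence
$$
Q\approx Q_0+\sum_{p,p'\le X}\rho_p\rho_{p'}N(p,p')\,c(p,p'),
$$
where $Q_0=\sum_pt_p^2K(p)/p$ does not depend on $f$, and
$$
N(p,p')=K(pp')-1_{p\text{ small}}K(p')-1_{p'\text{ small}}K(p)+1_{p,p'\text{ small}}K(1).
$$
For $f=1$, (2.1) gives $\mathbb E|Y-a|\approx0$, so that $Q\approx a-a^2D(0)$. Subtracting this case from the general one, we find
$$
Q\approx a-a^2D(0)-\sum_{p,p'\le X}\rho_p\rho_{p'}N(p,p')\big(1-c(p,p')\big).\tag{4.3}
$$

*The kernel.* Let $\mathcal S_P$ be the set of small primes $p>X/P$. There are four cases.

- If neither prime is small, then $N(p,p')=K(pp')\ge0$.
- If $p$ is small and $p'$ is medium, then $K(pp')=K(p')=1/a$, so $N(p,p')=0$.
- If $p$ is small, then $N(p,P)=-1/W_P$ for $p\in\mathcal S_P$, and $N(p,P)=0$ otherwise.
- If $p\le p'$ are both small, then
$$
-N(p,p')=D(0)-D(t_p)-D(t_{p'})+D(t_p+t_{p'})\le D(0)-D(t_p)=\sum_{P:\ p,p'\in\mathcal S_P}\frac{d_P}P.
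$$

Note that $\sum_{p\in\mathcal S_P}\rho_p\approx h_P$. Let $z_P$ be the average of $f(p)$ over $\mathcal S_P$ with weights $\rho_p$, or $0$ if that set is empty. Let $x_P=-\operatorname{Re}z_P\overline{f(P)}$. Then $|x_P|\le|z_P|$, and $x_P\le\delta$ by hypothesis. Since $1-c(p,p')\ge0$, (4.3) gives
$$
Q\lesssim a+\sum_P\frac1P\Big(d_P\big(h_P^2(1-|z_P|^2)-a^2\big)+\frac{2t_Ph_P(1+x_P)}{W_P}\Big)\le a+\sum_P\frac{\Psi_P(x_P)}P,
$$
where, on using $a=t_P-h_P$,
$$
\Psi_P(x)=\frac{h_P^2(1-x^2)}a+\frac{(t_P+h_Px)^2}{W_P}-a .
$$
This quadratic is concave because $W_P\ge a$. Also $\Psi_P'(\delta)=2h_P(1-\delta h_P/a)\ge\frac23h_P$, because $h_P\le b<\frac23a$. Therefore
$$
\Psi_P(x_P)\le(1+\delta)h_P+\frac{(1-\delta^2)h_P^2}a-\frac23h_P(\delta-x_P).
$$
Put $\Delta=\sum_Ph_P(\delta-x_P)/P\ge0$. By (4.1) and (4.2),
$$
|L_f(X)|+\frac\Delta3+\frac R2\lesssim a+(1+\delta)\kappa_1+(1-\delta^2)\kappa_2+b|M_f(X)|.\tag{4.4}
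$$
As $a+2\kappa_1=c_2$, the Proposition follows. ∎

## 5. Using the square: Proof of Theorem 3

We keep the notation of Section 4, with $\delta=1$. Suppose that $|L_f(X)|>c_2-\eta$, where $\eta$ is small and $X$ is large in terms of $\eta$. All implied constants are absolute. By (4.4), both $R$ and $\Delta$ are $O(\eta)$. Since $\mathbb E|F(p)+F(P)|^2=2+2c(p,P)$, the bound for $\Delta$ says that
$$
\sum_P\frac1P\sum_{p\in\mathcal S_P}\rho_p\,\mathbb E|F(p)+F(P)|^2\ll\eta.\tag{5.1}
$$

The primes $P>X^{1-\sqrt\eta}$ have $\sum1/P\gg\sqrt\eta$. For each of them, $\mathcal S_P$ omits small primes of total weight $O(\sqrt\eta)$. Choose a suitable such $P$ and then, by independence, a suitable value $-\xi$ of $F(P)$. This gives a constant $\xi$ with $|\xi|=1$ and
$$
\sum_{p\text{ small}}\rho_p\,\mathbb E|F(p)-\xi|^2\ll\sqrt\eta .
$$
Returning to (5.1), we get $\sum_P(h_P/P)\,\mathbb E|F(P)+\xi|^2\ll\sqrt\eta$. Treat the primes with $h_P\le\eta^{1/4}$ trivially and apply the Cauchy–Schwarz inequality. It follows that
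$$
\sum_{p\text{ small}}\rho_p\,\mathbb E|F(p)-\xi|+\sum_P\rho_P\,\mathbb E|F(P)+\xi|\ll\eta^{1/8}.\tag{5.2}
$$
In particular $\lambda=b\bar\xi+O(\eta^{1/8})$.

Let $\mathcal E$ be the event that $n$ has no medium prime factor. Its probability is at least $1-\log(a/b)+o(1)>0.56$. On $\mathcal E$, (2.1) and (5.2) show that, with mean error $O(\eta^{1/8})$, the variable $Y$ equals $\bar\xi(1-b)=\bar\xi W$ if $n$ has no large prime factor, and $\bar\xi(1-2t_P-b)=-\bar\xi W$ if $P|n$. Hence
$$
\mathbb E\big[1_{\mathcal E}\,|Y^2-\bar\xi^2W^2|\big]\ll\eta^{1/8}.
$$
The bound for $R$ gives $\mathbb E|F(n)^2Y^2-\zeta^2W^2|\ll\sqrt\eta$. Since $W\ge a$, we deduce that $\mathbb E[1_{\mathcal E}|F(n)^2-\zeta^2\xi^2|]\ll\eta^{1/8}$. Consequently
$$
|M_{f^2}(X)|=|\mathbb EF(n)^2|\ge0.56-0.44-O(\eta^{1/8}).
$$
This contradicts the hypothesis once $\eta$ is small enough. ∎

## 6. Integral equations: Proofs of Theorems 2a and 2b

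From now on $\chi$ denotes a measurable function on $[0,\infty)$ for which $(1-\chi(t))/t$ is bounded on bounded intervals. To it we attach
$$
\sigma(u)=1+\sum_{j\ge1}\frac{(-1)^j}{j!}\int_{\substack{t_1,\dots,t_j>0\\ t_1+\dots+t_j\le u}}\ \prod_{i=1}^j\frac{1-\chi(t_i)}{t_i}\,dt_i\qquad(u\ge0),\tag{6.1}
$$
with $\sigma(u)=0$ for $u<0$. This function is locally Lipschitz on $[0,\infty)$. Taking Laplace transforms shows that
$$
u\sigma(u)=\int_0^u\chi(t)\sigma(u-t)\,dt.\tag{6.2}
$$
By Gronwall's inequality, a continuous solution of (6.2) is determined by its values on any interval $[0,U]$ with $U>0$. Dilating $\chi$ dilates $\sigma$ in the same way.

We shall use [2, Proposition 1], which says the following. Let $f$ be multiplicative with $|f|\le1$ and $f(n)=1$ for $n\le y$, and put $\chi(t)=\vartheta(y^t)^{-1}\sum_{p\le y^t}f(p)\log p$. Then $M_f(y^u)=\sigma(u)+O(u/\log y)$. The next two lemmas restate devices from [3, Section 6].

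**Lemma 5.** *Let $\mu_t$ be a measurable family of probability measures on the $k$-th roots of unity, with $\mu_t(\{1\})=1-O(t)$. Let $\sigma_j$ correspond to $\chi_j(t)=\int z^j\,d\mu_t(z)$. There are functions $f=f_y\in\mathcal F(S_k)$ such that, as $y\to\infty$,*
$$
M_{f^j}(y^u)=\sigma_j(u)+o(1)\quad(1\le j<k),\qquad L_f(y^u)=\frac1u\int_0^u\sigma_1(v)\,dv+o(1),
$$
*uniformly for $u$ in compact subsets of $(0,\infty)$.*

*Proof.* By (6.1), $\sigma$ depends continuously, in the uniform norm on $[0,B]$, on $(1-\chi(t))/t\in L^1[0,B]$. By a diagonal argument we may therefore assume that $\mu_t$ is a step function of $t$, equal to the point mass at $1$ for $t\le\epsilon$. Within each step, assign values to the successive primes so that each root of unity occurs with its prescribed frequency, with bounded discrepancy. Then $\vartheta(y^t)^{-1}\sum_{p\le y^t}f(p)^j\log p\to\chi_j(t)$ for almost every $t$. Apply the quoted proposition with $y^\epsilon$ in place of $y$, and then use partial summation. ∎

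**Lemma 6.** *Suppose that $\chi$ is given on $[0,U]$ and that $\sigma(U)=0$. Let $m=-\sigma'$ on $[0,U]$ and $m=0$ elsewhere. Extend $\chi$ by the Volterra equation*
$$
\chi(u)=\int_0^Um(v)\chi(u-v)\,dv\qquad(u>U).\tag{6.3}
$$
*Then $\sigma(u)=0$ for all $u\ge U$.*

*Proof.* For $u\ge U$ we have
$$
\int_0^U\sigma(v)\chi(u-v)\,dv=\int_0^Um(v)\int_{u-v}^u\chi(t)\,dt\,dv .
$$
This vanishes at $u=U$ by (6.2). Its derivative vanishes by (6.3), since $\int m=1$. So the extension of $\sigma$ by zero solves (6.2). ∎

### 6a. Proof of Theorem 2a

Write $\delta=\delta_k$ and $\alpha=e^{-1/(1+\delta)}\in(\frac12,\frac23)$. Let $\Pi$ be the convex hull of the $k$-th roots of unity. Put $s(t)=t(1+\alpha-t)-C$, where $C$ is the harmonic mean of $t(1+\alpha-t)$ on $[\alpha,1]$. Then
$$
s(1+\alpha-t)=s(t),\qquad\int_\alpha^1s(t)\,\frac{dt}t=0,\qquad\int_\alpha^1s(t)\,dt>0.
$$
For small $\epsilon\ge0$ let $\chi=1-w$, where $w=0$ on $[0,\alpha)$ and $w=1+\delta+i\epsilon s$ on $[\alpha,1]$. For $u\le1$ we have $\sigma(u)=1-\int_0^uw(t)\,dt/t$. Hence $\sigma(1)=0$ and
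$$
I:=\int_0^1\sigma(u)\,du=(1+\delta)(1-\alpha)+i\epsilon\int_\alpha^1s(t)\,dt .
$$
So $|I|>(1+\delta)(1-\alpha)$ when $\epsilon>0$. Extend $\chi$ by Lemma 6, which means that
$$
w(u)=\int_\alpha^1w(v)w(u-v)\,\frac{dv}v\qquad(u>1).\tag{6.4}
$$
By Lemma 5 it suffices to show that $\chi$ takes values in $\Pi$ when $\epsilon$ is small.

First fix $B$ and consider $u\le B$. Then $w=w_0+O_B(\epsilon)$, where $w_0$ is the function for $\epsilon=0$. On $[\alpha,1]$ the values of $\chi$ lie on the side of $\Pi$ whose midpoint is $-\delta$. On $(1,2\alpha]$ we have $w=0$.

For $2\alpha<u\le3\alpha$, only those $v$ with $u-v\in[\alpha,1]$ contribute to (6.4). Hence $0<w_0(u)\le1+\delta$ there, with equality only at $u=1+\alpha$. Moreover
$$
w(u)=w_0(u)(1+O(\epsilon)),\qquad\operatorname{Re}w(u)=w_0(u)-\epsilon^2\int_{v,\,u-v\in[\alpha,1]}s(v)s(u-v)\,\frac{dv}v .
$$
The first relation gives $\chi(u)\in\Pi$ in a fixed neighbourhood of $2\alpha$. The last integral is continuous in $u$ and positive at $u=1+\alpha$. So the second relation gives $\chi(u)\in\Pi$ in a fixed neighbourhood of $1+\alpha$.

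For $u>3\alpha$, the value $w_0(u)$ is an average of $w_0$ over $[u-1,u-\alpha]$ with positive weights. By induction, $0<w_0(u)<1+\delta$. Since $w_0$ is continuous beyond $1$, the function $1-w_0$ stays in a compact subset of the interior of $\Pi$ on the remaining part of $[2\alpha,B]$. Thus $\chi(u)\in\Pi$ for all $u\le B$, if $\epsilon$ is small in terms of $B$.

It remains to treat large $u$. Beyond $1$ we have $\chi=m*\chi$ and $\sigma*\chi=0$. Therefore
$$
\chi(u)=(K_n*\chi)(u)\quad(u>n+1),\qquad\text{where }K_n=m^{*n}-m^{*n}*\sigma/I .
$$
When $\epsilon=0$, both $m$ and $\sigma/I$ are bounded probability densities of compact support. The local limit theorem gives $\|m^{*n}-m^{*n}(\cdot-x)\|_1\to0$ for each $x$, and so $\|K_n\|_1\to0$. Fix $n$ with $\|K_n\|_1<1/2$. This inequality persists for small $\epsilon$. Take $B=n+1$. As $K_n$ is supported in $[n\alpha,n+1]$, induction gives $|\chi(u)|\le1/2\le\delta$ for $u>B$. These values also lie in $\Pi$. ∎

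### 6b. Proof of Theorem 2b

The example in [3] treats all the powers $f^j$ alike. We instead let the values $f(p)$ spread out gradually from $1$ as $p$ grows. High powers of $f$ then begin to cancel early, and the corrections needed to make their means vanish are summable over $j$.

**Proposition 2.** *For each integer $j\ge1$ there is a real function $\chi_j$, with $\chi_j(t)=(1-jt^2)_+$ for $t\le1$, such that:*

*(i) $\sigma_j(u)=0$ for $u\ge2$;*

*(ii) $\sum_{j\ge1}\sup_{t>1}|\chi_j(t)|<1/2$;*

*(iii) $\int_0^2\sigma_1(u)\,du>1$.*

*Deduction of Theorem 2b.* Let $\|j\|$ be the distance from $j$ to $k\mathbb Z$, put $\chi_0=1$, and define
$$
\mu_t(\{z\})=\frac1k\sum_{j\bmod k}\chi_{\|j\|}(t)\,z^{-j}\qquad(z^k=1).
$$
These masses sum to $1$, and the $j$-th moment of $\mu_t$ is $\chi_{\|j\|}(t)$. For $t>1$ the masses are positive by (ii).

For $0<t\le1$ they are non-negative because $(1-\|x\|/N)_+$ is positive definite on $\mathbb R/k\mathbb Z$ for every $N>0$. Indeed, for $N\le k/2$ this function is the normalized autocorrelation of an arc. For $N>k/2$ it is a convex combination of the constant $1$ and the case $N=k/2$.

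Now apply Lemma 5 with $X=y^2$. By (i), the means of $f,\dots,f^{k-1}$ are $o(1)$ on $[X,X^A]$ for every $A$. So $\gamma_k\ge\frac12\int_0^2\sigma_1(u)\,du>\frac12$. ∎

*Proof of Proposition 2.* We take $\chi_j(t)=\chi(t\sqrt j)$, with $\chi$ built as follows. Put $U=2\sqrt j$. Let $\chi(t)=(1-t^2)_+$ for $t\le U/2$, and $\chi(t)=-\tau$ for $U/2<t\le U$, where $\tau\ge0$ is to be chosen. By (6.1),
$$
\sigma(u)=\sum_{n\ge0}\frac{(-1)^nu^{2n}}{n!\,(2n)!}=1-\frac{u^2}2+\frac{u^4}{48}-\cdots\qquad(0\le u\le1).\tag{6.5}
$$
Differentiating (6.2) gives, almost everywhere on $(0,U)$,
$$
-u\sigma'(u)=g(u)+\tau\sigma(u-U/2),\qquad g(u):=\int_0^12t\,\sigma(u-t)\,dt.\tag{6.6}
$$

Let $\sigma^0$ be the solution for $\tau=0$. It is positive, since (6.2) rules out a first zero. By (6.1),
$$
\sigma(u)=\sigma^0(u)-\tau\int_{U/2}^u\sigma^0(u-t)\,\frac{dt}t\qquad(U/2\le u\le U).
$$
Choose the largest $\tau$ for which $\sigma\ge0$ on $[0,U]$. Then $\sigma$ has a zero in $[0,U]$, and it is non-increasing there by (6.6). Hence $\sigma(U)=0$. Extending $\chi$ by Lemma 6 gives (i), and here $m$ is a probability density.

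*Decay of $\sigma$ and $g$.* The function $\frac43t-(1-t^2)$ has integral zero on $[0,1]$, and it changes sign once, from negative to positive. Since $\sigma$ is non-increasing, it follows that for $1\le u\le U$,
$$
u\sigma(u)\le\int_0^1(1-t^2)\sigma(u-t)\,dt\le\tfrac23g(u).\tag{6.7}
$$
With (6.6), this shows that $e^{3u/2}\sigma(u)$ is non-increasing for $u\ge1$. So $e^{3u/2}g(u)$ is non-increasing for $u\ge2$.

Now $\sigma(1)<25/48$ and $\int_0^12te^{3t/2}\,dt=\frac49(e^{3/2}+2)<2.881$. Therefore
$$
g(u)\le0.335\,e^{-3(u-2)/2}\qquad(u\ge2).
$$
For $u\ge3$ we insert $\sigma(v)\le2g(v)/(3v)$ into the definition of $g(u)$. This multiplies the last bound by $1.93/(u-1)$, which is below $4/5$ for $u\ge2\sqrt3$.

Write $G_j=g(U)$. We have $e^{-3(\sqrt2-1)}<0.29$. Comparing the terms $j\ge5$ with an integral gives $\sum_{j\ge3}e^{-3(\sqrt j-1)}<0.24$. Hence
$$
\sum_{j\ge1}G_j\le0.335\big(1+0.29+\tfrac45\cdot0.24\big)<\tfrac12.\tag{6.8}
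$$

*Proof of (ii).* By (6.8), it is enough to show that $|\chi(t)|\le G_j$ for $t>1$. From (6.2) at $u=U$ and (6.7), we get $\tau\int_0^{U/2}\sigma\le\frac23G_j$. As $\int_0^1\sigma\ge5/6$, this gives $\tau\le G_j$. Since $m$ is a probability density, (6.3) preserves the bound $\chi\ge-\tau$.

For the upper bound, let $u=U+x$ with $x>0$. In (6.3) the values of $\chi$ on $[0,1]$ contribute $\int_0^1(1-t^2)m(u-t)\,dt$, which equals $g(u)$ by parts. The values on $(1,U]$ contribute at most $0$. So $\phi(x)=\chi(U+x)-G_j$ satisfies
$$
\phi(x)\le g(U+x)-G_j\sigma(x)+\int_0^xm(v)\phi(x-v)\,dv.
$$
For $x\ge1$ we have $g(U+x)=0$. For $x\le1$ we have
$$
g(U+x)\le G_je^{-3x/2}\le G_j(1-x^2/2)\le G_j\sigma(x).
$$
Thus $\phi\le m*\phi$, and Gronwall's inequality gives $\phi\le0$.

*Proof of (iii).* Take $j=1$, and put $H=\int_1^2\sigma$. By (6.6), $\sigma$ is convex on $[1,2]$, so $\sigma(1+x)/(1-x)$ is non-increasing on $[0,1)$. For any increasing $\psi$, Chebyshev's integral inequality then gives
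$$
\int_0^1\psi(x)\sigma(1+x)\,dx\le2H\int_0^1\psi(x)(1-x)\,dx.\tag{6.9}
$$
From (6.2) at $u=2$ and (6.9),
$$
\tau\int_0^1\sigma(v)\,dv=\int_0^1(2x-x^2)\sigma(1+x)\,dx\le H/2 .
$$
By (6.5), $\int_0^1\sigma>0.837$ and $\int_0^1(1-v)\sigma(v)\,dv<0.46$. Hence $\tau\int_0^1(1-v)\sigma(v)\,dv\le0.275H$.

Next, integrate (6.2) over $1\le u\le2$ and rearrange, to get
$$
\int_0^1\Big(2x+\frac{(1-x)^3}3\Big)\sigma(1+x)\,dx=\int_0^1\Big(v^2-\frac{v^3}3\Big)\sigma(v)\,dv-\tau\int_0^1(1-v)\sigma(v)\,dv .
$$
The left side is at most $\frac45H$, by (6.9). The first integral on the right is at least $8/45$, since $\sigma(v)\ge1-v^2/2$. So $1.075H\ge8/45$, which gives $H>0.165$. Finally, $\int_0^2\sigma>0.837+0.165>1$. ∎

We end with the numerical bounds for small odd $k$. Lower bounds are rounded down and upper bounds are rounded up.

| $k$ | $\gamma(S_k)>$ | $\gamma(S_k;1)\le$ | upper bound in [3] |
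|---|---|---|---|
| 3 | 0.7298 | 0.7332 | 0.8200 |
| 5 | 0.7682 | 0.7762 | 34/35 |
| 7 | 0.7776 | 0.7816 | 34/35 |
| 9 | 0.7813 | 0.7837 | 34/35 |
| 11 | 0.7832 | 0.7848 | 34/35 |
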